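\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{35J25, 35B60, 35R30, 35N10}
\title[Vanishing Jacobians]{Vanishing Jacobians for the Scalar Conductivity Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

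\begin{abstract}
Finitely many solutions of the scalar conductivity equation, with prescribed Dirichlet data, are considered in a bounded domain of $\R^n$, $n\ge3$. We study the problem, raised by Alessandrini and Nesi, of controlling the zero set of their Jacobian by means of the data.

We show that no choice of data gives such a control. For arbitrary data, and for any smooth interior subdomain with connected boundary, there is a smooth positive scalar conductivity for which all the solutions are independent of one coordinate throughout the subdomain. In particular, the Jacobian does not have the unique continuation property.

This follows from a theorem that prescribes the gradients of the solutions exactly in the subdomain, up to a common factor. The proof combines a twisted resistive layer with a Newton scheme on a sequence of thin shells.
\end{abstract}

\maketitle
\tableofcontents

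\section{Introduction}

\subsection{General setting}
Throughout, $\Omega\subset\R^n$ is a bounded connected Lipschitz open set and $n\ge3$. By a \emph{conductivity} we mean a scalar function $\sigma\in C^\infty(\overline\Omega)$ that is positive on $\overline\Omega$. Given $f=(f_1,\dots,f_N)\in H^{1/2}(\partial\Omega;\R^N)$, let $u=(u_1,\dots,u_N)\in H^1(\Omega;\R^N)$ be the solution of
\begin{equation}\label{eq}
\begin{cases}
\dv(\sigma\nabla u_i)=0&\text{in }\Omega,\\
u_i=f_i&\text{on }\partial\Omega,
\end{cases}
\qquad 1\le i\le N.
\end{equation}
It is smooth in $\Omega$. We write $Du$ for the matrix with rows $\nabla u_i$, and we are interested in the \emph{degeneracy set}
\[
Z(\sigma,f)=\{x\in\Omega:\ \rank Du(x)<n\}.
\]
For $N=n$, this is the zero set of the Jacobian $\det Du$.

\subsection{Geometry of the subdomain $D$}
The degeneracy will be produced on a subdomain of the following kind.

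\smallskip
\textbf{Assumption A1.} \emph{$D$ is a non-empty smooth open set, $\overline D\subset\Omega$, and $\partial D$ is connected.}

\begin{rema}\label{exhaust}
If $\partial\Omega$ is smooth and connected, the set of points of $\Omega$ at distance greater than $r$ from $\partial\Omega$ satisfies A1 for small $r>0$. In that case $D$ can be chosen to contain any given compact subset of $\Omega$.
\end{rema}

\subsection{Motivation}
In hybrid imaging, $\sigma$ is recovered from internal quantities built from the $u_i$, such as the power densities $\sigma\nabla u_i\cdot\nabla u_j$. The reconstruction formulas invert $Du$, so they apply outside $Z(\sigma,f)$; see \cite{AC,Bal}. The simplest instance is the identity $Du\,\nabla\log\sigma=-\Delta u$. Since $\sigma$ is the unknown, one would like to have data $f$ that work for every $\sigma$.

Such data exist in a simply connected plane domain. If $f$ maps $\partial\Omega$ homeomorphically onto a convex curve, the Jacobian does not vanish. For $\sigma=1$ this is the Rad\'o--Kneser--Choquet theorem, and for variable coefficients we refer to \cite{AN01,BaMN}.

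In dimension three, the Rad\'o--Kneser--Choquet theorem is false \cite{Lau}. Briane, Milton and Nesi \cite{BMN} found a periodic scalar medium in which the Jacobian changes sign. Capdeboscq \cite{Cap} used it to rule out lower bounds for the Jacobian that depend only on the data and on the ellipticity. Alberti, Bal and Di Cristo \cite{ABD} obtained critical points for arbitrarily prescribed data and suitable smooth scalar conductivities. These results show that $Z(\sigma,f)$ can be non-empty. They leave open the possibility that, for well chosen data, it is always thin.

In the last section of \cite{AN15}, Alessandrini and Nesi turn to this weaker goal:
\begin{quote}
\emph{Can the set where the Jacobian vanishes be controlled in terms of the Dirichlet data?}
\end{quote}
As a sign of the difficulty, they recall the example of Jin and Kazdan \cite{JK}, where the Jacobian vanishes in a half-space but not identically. That example has an anisotropic conductivity and one particular triple of solutions. It excludes neither a unique continuation property for scalar conductivities, nor a good choice of data.

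We exclude both. For every finite family of data and every $D$ satisfying A1, we find a smooth scalar conductivity such that
\begin{equation}\label{goal}
D\subset Z(\sigma,f).
\end{equation}
The answer to the question is therefore negative. In the situation of Remark \ref{exhaust}, the degeneracy set can even fill all of $\Omega$ except an arbitrarily thin boundary layer.

A change of sign survives small perturbations, so it can be obtained by approximating a limit medium, as in \cite{ABD,BMN,Cap}. Property \eqref{goal} is an equation at each point of an open set, and approximation alone does not give it. We proceed in two steps. First, a resistive layer that conducts along twisted curves makes the fields in $D$ close to a prescribed harmonic family. This is a concrete case of the principle that media of high contrast can simulate non-local couplings; see Camar-Eddine and Seppecher \cite{CS}. Second, we remove the remaining error exactly, for all $N$ solutions at once, by modifying the single function $\sigma$ in infinitely many disjoint shells.

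The second step is the main one, and it is in the spirit of Corvino's gluing \cite{Cor}. Its linear part uses the Nullstellensatz argument of Smith \cite{Sm} and the idea of inverting underdetermined operators by differential operators, due to Gromov \cite{Gr}. A general theory of solution operators with controlled support is developed in \cite{IMOT}. Its nonlinear part is a Newton scheme on shrinking domains, as in \cite{Mo}. We give complete proofs of both parts.

\subsection{Extensions and open problems}
Three questions are not addressed here.
\begin{itemize}
\item Our solutions have rank at most $n-1$ in $D$, which is optimal for $n=3$. For $n\ge4$, we do not determine the smallest rank that can be reached.
\item We do not know the best constant $K$ in Theorem \ref{th-contrast}.
\item The same problem arises for the systems of elasticity and electromagnetism, where a counterpart of Proposition \ref{adjoint} would be needed.
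\end{itemize}

\subsection{Structure of the paper}
The results are stated in Section \ref{sec2}. Section \ref{sec3} fixes the notation and collects some classical tools. In Section \ref{sec4} we construct the harmonic functions to be realized in $D$ and we solve the linearized problem in a thin shell. Section \ref{sec5} contains the proof of Theorem \ref{th-real}, and the results on the Jacobian are derived in Section \ref{sec6}.

\section{Statement of the results}\label{sec2}

\subsection{Degeneracy on open sets}
Our main result is the following.

\begin{theorem}\label{th-main}
Let $D$ satisfy A1, let $V\subset\Omega$ be an open neighborhood of $\overline D$, and let $\sigma_*$ be a conductivity. For every $N\ge1$ and every $f\in H^{1/2}(\partial\Omega;\R^N)$, there is a conductivity $\sigma$, equal to $1$ in $D$ and to $\sigma_*$ in $\Omega\setminus V$, such that the solution of \eqref{eq} satisfies
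\[
\partial_{x_n}u_1=\dots=\partial_{x_n}u_N=0\quad\text{in }D.
\]
In particular, $D\subset Z(\sigma,f)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $N=n$ and $f(x)=x$. For every $D$ satisfying A1, there is a conductivity for which $\det Du$ vanishes in $D$ but not identically in $\Omega$.
\end{corollary}

If the degeneracy is only required on some ball, the contrast can be bounded independently of the domain and of the data.

\begin{theorem}\label{th-contrast}
There is a constant $K=K(n)$ with the following property. For every $\Omega$, every $f\in H^{1/2}(\partial\Omega;\R^n)$ and every non-empty open set $V\subset\Omega$, there is a conductivity $\sigma$ with
\[
K^{-1}\le\sigma\le K,\qquad \sigma=1\ \text{ in }\Omega\setminus V,
\]
such that $\det Du$ vanishes on a ball contained in $V$.
\end{theorem}

\begin{rema}
\begin{enumerate}
\item For $n=3$ the rank in Theorem \ref{th-main} cannot be lowered. Suppose that $1,f_1,f_2$ are linearly independent and that $\nabla u_1,\nabla u_2$ are parallel on an open set. By unique continuation, $\nabla u_1\neq0$ at some point of this set. Near that point $u_2=\phi(u_1)$, and \eqref{eq} gives $\phi''=0$. Then $u_2$ is an affine function of $u_1$ in all of $\Omega$, a contradiction. The same argument shows that the theorem is false for $n=2$.

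\item Corollary \ref{cor} is false for real analytic conductivities, since the Jacobian is then analytic.

\item Solutions of \eqref{eq} are harmonic for the metric $\sigma^{2/(n-2)}|dx|^2$. Thus the rank of a harmonic map can drop on an open set, as in \cite{JK}, even when the metric is conformally flat.

\item There is a version for the Schr\"odinger equation. Let $f_0\in C^\infty(\overline\Omega)$ be positive, and apply Theorem \ref{th-main} with $\sigma_*=f_0^2$ and the data $f_i/f_0$. Put $q=\Delta\sqrt\sigma/\sqrt\sigma$. The solutions of $(-\Delta+q)\psi=0$ with boundary values $f_0,f_1,\dots,f_N$ are $\sqrt\sigma,\sqrt\sigma\,u_1,\dots,\sqrt\sigma\,u_N$. All of them are independent of $x_n$ in $D$.
\end{enumerate}
\end{rema}

\subsection{Prescribing the interior fields}
Theorem \ref{th-main} is a consequence of a more general statement, which needs two further assumptions. The first one is a normalization.

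\smallskip
\textbf{Assumption A2.} \emph{The functions $1,f_1,\dots,f_N$ are linearly independent on $\partial\Omega$.}
\smallskip

The second one concerns the family to be realized. Recall that a harmonic function on $\R^n$ extends to an entire function on $\C^n$. The dot denotes the complex bilinear product.

\smallskip
\textbf{Assumption A3.} \emph{The functions $p_1,\dots,p_N$ are real and harmonic on $\R^n$. For every $x\in\R^n$ and every $\zeta\in\C^n\setminus\{0\}$ with $\zeta\cdot\zeta=0$, the functions
\[
1,\ p_1(x+s\zeta),\ \dots,\ p_N(x+s\zeta)
\]
of the variable $s$ are linearly independent over $\C$.}

\begin{theorem}\label{th-real}
Assume A1, A2 and A3, and let $V$ and $\sigma_*$ be as in Theorem \ref{th-main}. There are $\kappa>0$ and a conductivity $\sigma$, equal to $1$ in $D$ and to $\sigma_*$ in $\Omega\setminus V$, such that the solution of \eqref{eq} satisfies
\[
\nabla u_i=\kappa\nabla p_i\quad\text{in }D,\qquad 1\le i\le N.
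\]
\end{theorem}

\begin{rema}
\begin{enumerate}
\item No relation between $f$ and $p=(p_1,\dots,p_N)$ is assumed. Some factor $\kappa$ is needed because of the maximum principle.
\item By Lemma \ref{family}, every family of real harmonic polynomials is a locally uniform limit of families satisfying A3.
\end{enumerate}
\end{rema}

\section{Shells, layers and homogenization}\label{sec3}

\subsection{Geometry}\label{geo}
Let $\nu$ be the outer unit normal. Fix $\delta>0$ so small that $(y,t)\mapsto y+t\delta\nu(y)$ gives normal coordinates on $\partial D\times[0,4]$, with image in $V$. For $0<t\le4$ we put
\[
D_t=\{x:\dist(x,D)<t\delta\},\qquad \Sigma_t=\partial D_t,
\]
and we write
\[
S[\tau_1,\tau_2]=\overline{D_{\tau_2}}\setminus D_{\tau_1},\qquad E=\Omega\setminus\overline{D_3}.
\]
The sets $D_t$ and $\Sigma_t$ are connected. So is $E$, because each of its components meets a connected outer collar of $\Sigma_3$. The domains $D_t$, $1/2\le t\le1$, are uniformly bi-Lipschitz equivalent, so the Poincar\'e--Wirtinger inequality holds on them with a uniform constant.

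\begin{lemma}\label{divergence}
Let $1/2\le\tau_1<\tau_2\le1$, and let $\phi\in C^\infty(\R^n)$ be supported in $S[\tau_1,\tau_2]$, with $\int\phi=0$. There is a smooth vector field $X$, supported in $S[\tau_1,\tau_2]$, such that $\dv X=\phi$ and
\[
\|X\|_{C^m}\le C_m(\tau_2-\tau_1)^{-m-1}\|\phi\|_{C^m},\qquad m\ge0.
\]
The constants $C_m$ depend only on $m$, $D$ and $\delta$.
\end{lemma}

\begin{proof}
Write $dx=J(y,t)\,dy\,dt$ and set $\Phi(y)=\int J\phi\,dt$. This function has zero mean on the connected manifold $\partial D$, so we can solve $\Delta_{\partial D}\psi=\Phi$, with $\|\nabla\psi\|_{C^m}\le C_m\|\phi\|_{C^m}$. Let $\theta\in C_c^\infty(\tau_1,\tau_2)$ be a rescaled copy of a fixed bump function, with integral $1$. Define the tangential and normal components of $X$ by
\[
JX^y=\theta(t)\nabla_{\partial D}\psi,\qquad JX^t=\int_{\tau_1}^t\big(J\phi-\theta\Phi\big)\,dt'.
\]
Both vanish for $t\notin[\tau_1,\tau_2]$, and $J\dv X=\dv_{\partial D}(JX^y)+\partial_t(JX^t)=J\phi$. The estimate follows from these formulas.
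\end{proof}

\subsection{Twisted layers}
A \emph{layer} is a pair $(\alpha,F)$, where $\alpha\in C^\infty(\Sigma_2)$ is positive and $F:\Sigma_2\times[0,1]\to S[2,3]$ is a diffeomorphism with $F(y,0)=y$. We put $\Psi=F(\cdot,1):\Sigma_2\to\Sigma_3$. To the layer we attach the measure $\pi_{\alpha,F}$ on $\Sigma_2\times\Sigma_3$ defined by
\[
\int\phi\,d\pi_{\alpha,F}=\int_{\Sigma_2}\alpha(y)\,\phi(y,\Psi(y))\,dy.
\]

\begin{lemma}\label{dense}
Every non-zero finite positive measure on $\Sigma_2\times\Sigma_3$ is a weak limit of measures $\pi_{\alpha,F}$.
\end{lemma}

\begin{proof}
It suffices to approximate a finite sum $\sum k_j\delta_{(y_j,z_j)}$ with $k_j>0$, in which the $y_j$ are distinct and the $z_j$ are distinct. Identify $S[2,3]$ with $\Sigma_2\times[0,1]$ by the normal coordinates. Since $\Sigma_2$ is connected and has dimension at least two, there is a smooth isotopy $(\Psi_t)_{0\le t\le1}$ of $\Sigma_2$ with $\Psi_0=\mathrm{id}$ and $\Psi_1(y_j)=z_j$ for all $j$. Take $F(y,t)=(\Psi_t(y),t)$, and let $\alpha\,dy$ tend weakly to $\sum k_j\delta_{y_j}$.
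\end{proof}

\subsection{Approximation by scalar conductivities}
Consider measurable symmetric matrix fields $\A_j$ on a bounded open set $U$, with eigenvalues in a fixed compact subset of $(0,\infty)$. They \emph{$G$-converge} to $\A$ if, for every $g\in H^{-1}(U)$, the solutions in $H^1_0(U)$ of $\dv(\A_j\nabla u)=g$ converge weakly to the solution for $\A$. We use the following classical facts.
\begin{itemize}
\item Every such sequence has a $G$-convergent subsequence, and $G$-convergence is inherited by open subsets. It also implies the weak $H^1$ convergence of the solutions with fixed non-homogeneous Dirichlet data. See \cite[Chapter 1]{All}.
\item (Marino--Spagnolo \cite{MS}.) Every bounded, measurable, symmetric and uniformly positive definite field $\A$ is the $G$-limit of a sequence $\beta_j\mathrm{Id}$, where the scalar functions $\beta_j$ take their values in a fixed compact subset of $(0,\infty)$.
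\end{itemize}

\begin{lemma}\label{scalar}
Let $\A$ be a field of this kind on $S[2,3]$. Extend it by $\mathrm{Id}$ in $D_2$ and by $\sigma_*\mathrm{Id}$ in $E$, and let $u^{\A}$ solve \eqref{eq} with $\A$ in place of $\sigma$. There are conductivities $\sigma_j$, equal to $1$ in $D_2$ and to $\sigma_*$ in $E$, whose solutions satisfy $Du^j\to Du^{\A}$ in $L^2(D_1)$. If $\sigma_*=1$, then $|\log\sigma_j|$ is bounded by a constant that depends only on the restriction of $\A$ to $S[2,3]$.
\end{lemma}

\begin{proof}
Apply the Marino--Spagnolo theorem in the interior $U$ of $S[2,3]$, and extend $\beta_j$ by $1$ in $D_2$ and by $\sigma_*$ in $E$. By compactness and locality, $\beta_j\mathrm{Id}$ $G$-converges to $\A$ in $\Omega$. The solutions converge weakly in $H^1(\Omega)$. As they are harmonic in $D_2$, their gradients converge uniformly in $D_1$.

It remains to smooth $\beta_j$. Fix a conductivity $\sigma^\flat$ equal to $1$ in $D_2$ and to $\sigma_*$ in $E$, with $\sigma^\flat=1$ if $\sigma_*=1$. Approximate $\log(\beta_j/\sigma^\flat)$ almost everywhere by functions of $C_c^\infty(U)$, without increasing its supremum norm. The energy estimate and dominated convergence show that the corresponding solutions converge strongly in $H^1(\Omega)$. A diagonal choice gives the lemma.
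\end{proof}

\section{Preliminary results}\label{sec4}

\subsection{A family independent of $x_n$}
Let $e_1,\dots,e_n$ be the canonical basis, and put
\[
W=\{e_1\pm\mathrm i\,e_k:\ 2\le k\le n-1\},\qquad m=\#W=2(n-2).
\]
With $L=m^2$ and $M=(NL)^2$, define for $1\le i\le N$
\[
A_i=\{M+j:\ j\in\mathbb N,\ (i-1)L<j\le iL\},\qquad
p_i^*(x)=\sum_{\mu\in A_i}\sum_{\omega\in W}e^{\mu\,\omega\cdot x}.
\]
These functions are real, harmonic and independent of $x_n$.

\begin{lemma}\label{family}
The family $p^*$ satisfies A3. So does $h+bp^*$, for every real $b\neq0$ and every family $h$ of real harmonic polynomials.
\end{lemma}

\begin{proof}
Let $A$ be the union of the $A_i$. We first note that an ordered pair of distinct elements of $A$ is determined by its ratio. Indeed, $(M+j)(M+k')=(M+j')(M+k)$ means that
\[
M(j+k'-j'-k)=j'k-jk'.
\]
The right-hand side has modulus less than $M$, so both sides vanish and $\{j,k'\}=\{j',k\}$. If $j\ne k$, this gives $j=j'$ and $k=k'$.

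Let $x$ and $\zeta$ be as in A3. It suffices to prove that $\sum c_ip_i^*(x+s\zeta)$ is a polynomial in $s$ only if $c=0$. If $\omega\cdot\zeta=0$ for all $\omega\in W$, then $\zeta_1=\dots=\zeta_{n-1}=0$, and $\zeta\cdot\zeta=0$ forces $\zeta=0$. We can therefore fix $\omega_0\in W$ with $\beta=\omega_0\cdot\zeta\neq0$.

Call $\mu\in A$ \emph{bad} if $\mu\beta=\mu'\,\omega\cdot\zeta$ for some $\mu'\in A$ and some $\omega\in W$ with $\omega\cdot\zeta\ne\beta$. Each such $\omega$ determines the ratio $\mu/\mu'\neq1$, so at most $m-1$ elements are bad. Hence every $A_i$ contains $m$ consecutive integers that are not bad. For these $\mu$, the coefficient of $e^{\mu\beta s}$ in our sum is
\[
c_i\sum_{\omega\in W,\ \omega\cdot\zeta=\beta}\big(e^{\omega\cdot x}\big)^\mu,
\]
and it must vanish, since $\mu\beta\ne0$. A non-empty sum of the $\mu$-th powers of at most $m$ non-zero complex numbers cannot vanish for $m$ consecutive values of $\mu$: group the equal numbers and use the Vandermonde determinant. Thus $c_i=0$.
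\end{proof}

\subsection{The adjoint system}
For $\sigma=e^\gamma$, the equation reads $\Delta u_i+\nabla\gamma\cdot\nabla u_i=0$. Its linearization at $u=p$, $\gamma=0$ is
\[
\mathcal L(z,\gamma)=\big(\Delta z_i+\nabla\gamma\cdot\nabla p_i\big)_{1\le i\le N}.
\]
Since $p$ is harmonic, the formal transpose of $\mathcal L$ is the overdetermined operator
\[
Tv=\Big(\Delta v_1,\dots,\Delta v_N,\ -\sum_{i=1}^N\nabla p_i\cdot\nabla v_i\Big).
\]
Let $\K=\{v\in C^\infty(\R^n;\R^N):Tv=0\}$. Its elements have harmonic components.

\begin{proposition}\label{adjoint}
Under A3, the space $\K$ has a finite basis $v^1,\dots,v^d$. There are linear differential operators $\ell_a$, $B_a$ and $Q$, with smooth coefficients on a neighborhood of $\overline{D_1}$, such that every smooth $v$ satisfies there
\begin{equation}\label{struct}
v=\sum_{a=1}^d(\ell_av)\,v^a+QTv,\qquad \nabla(\ell_av)=B_aTv.
\end{equation}
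\end{proposition}

\begin{proof}
Fix $x\in\R^n$. Let $\mathcal O$ be the ring of real analytic germs at $x$, and let $\mathcal D$ be the ring of differential operators with coefficients in $\mathcal O$. We regard the elements of $\mathcal D^N$ as scalar-valued operators acting on $v$. Let $I\subset\mathcal D^N$ be the left submodule generated by the components of $T$, and put $\M=\mathcal D^N/I$.

\smallskip
\emph{Step 1: $\M$ is finitely generated over $\mathcal O$.} For $k\ge1$ set
\[
R_kv=\sum_{i=1}^N\ \sum_{j_1,\dots,j_k=1}^n(\partial_{j_1}\cdots\partial_{j_k}p_i)\,\partial_{j_1}\cdots\partial_{j_k}v_i.
\]
We have $R_1\in I$ and $\Delta R_kv=2R_{k+1}v+R_k\Delta v$. Hence all the $R_k$ belong to $I$. The principal symbols at $x$ of $v\mapsto\Delta v_i$ and of $R_k$ are the row vectors
\begin{equation}\label{rows}
(\zeta\cdot\zeta)\,\mathbf e_i,\qquad \frac{d^k}{ds^k}\,p(x+s\zeta)\Big|_{s=0},
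\end{equation}
where $(\mathbf e_i)$ is the canonical basis of $\R^N$. They are homogeneous polynomials in $\zeta$. For every $\zeta\in\C^n\setminus\{0\}$ they span $\C^N$. This is clear if $\zeta\cdot\zeta\neq0$, and it is assumption A3 if $\zeta\cdot\zeta=0$.

The $N\times N$ minors formed from the rows \eqref{rows} thus have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $k_0\geq 1$. By Cramer's rule, each $\zeta^\beta\mathbf e_i$ with $|\beta|=k_0$ is then a finite combination of the rows \eqref{rows} with polynomial coefficients. These coefficients may be taken real and homogeneous of the appropriate degrees.

Replacing $\zeta$ by $\partial$ in the coefficients, we obtain an element of $I$ of order $k_0$ whose principal part at $x$ is $\partial^\beta v_i$. The matrix of top order coefficients of these elements is the identity at $x$, so it is invertible over $\mathcal O$. Consequently, modulo $I$, every derivative of $v$ of order $k_0$ is an $\mathcal O$-linear combination of derivatives of order less than $k_0$. By induction on the order, the latter generate $\M$.

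\smallskip
\emph{Step 2: $\M$ has a basis annihilated by all $\partial_j$.} This is a standard fact (compare \cite[Theorem 1.4.10]{HTT}), and we recall the argument. Let $(m_a)$ be a generating family over $\mathcal O$ of minimal cardinality. Writing it as a column $\mathbf m$, we have $\partial_j\mathbf m=\Gamma_j\mathbf m$ for some matrices $\Gamma_j$ over $\mathcal O$.

Suppose that there is a non-trivial relation $\sum g_am_a=0$. Choose one for which the smallest vanishing order $o$ of the $g_a$ at $x$ is minimal. We have $o\ge1$, as otherwise a generator could be removed. Applying a suitable $\partial_j$ gives a relation with coefficients $\partial_jg_a+\sum_bg_b(\Gamma_j)_{ba}$, one of which has order $o-1$. This is a contradiction, so $(m_a)$ is a basis.

Since the $\partial_j$ commute, it follows that $\partial_k\Gamma_j+\Gamma_j\Gamma_k=\partial_j\Gamma_k+\Gamma_k\Gamma_j$. By the Frobenius theorem, there is an analytic matrix $Y$ with $\partial_jY=\Gamma_jY$ and $Y(x)=\mathrm{Id}$. The entries $\lambda_a$ of $Y^{-1}\mathbf m$ form a basis of $\M$, and $\partial_j\lambda_a=0$.

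\smallskip
\emph{Step 3: local identities.} Write the class of the operator $v\mapsto v_i$ as $\sum_ah_i^a\lambda_a$, with $h^a\in\mathcal O^N$. Since $\partial_j\lambda_a=0$, the class of any $R\in\mathcal D^N$ is $\sum_a(Rh^a)\lambda_a$. Taking for $R$ the components of $T$, we get $Th^a=0$. Now choose operators representing the $\lambda_a$. On a small ball $U_x$ centered at $x$, and for all smooth $v$, we obtain
\begin{equation}\label{local}
v=\sum_a(\lambda_av)\,h^a+Q^xTv,\qquad\nabla(\lambda_av)=\widetilde B_a^xTv,
\end{equation}
where $Q^x$ and $\widetilde B_a^x$ are differential operators with analytic coefficients.

\smallskip
\emph{Step 4: globalization.} By \eqref{local}, a solution of $Tv=0$ on a connected open subset of $U_x$ is a linear combination of the $h^a$ with constant coefficients. It therefore extends to $U_x$, and the extension is unique by analyticity. This holds for every $x$, and $\R^n$ is simply connected. By the monodromy theorem, every germ of solution extends to an element of $\K$. In particular, $\K$ has a finite basis $v^1,\dots,v^d$, and each $h^a$ is a constant combination of its elements.

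We may thus rewrite \eqref{local} as
\begin{equation}\label{local2}
v=\sum_{a=1}^d(\ell_a^xv)\,v^a+Q^xTv,\qquad\nabla(\ell_a^xv)=B_a^xTv\qquad\text{in }U_x.
\end{equation}
Taking $v=v^b$, we see that the functions $\ell_a^xv^b$ are constant, and then that $\ell_a^xv^b=\delta_{ab}$. Patching finitely many of the $\ell_a^x$ by a partition of unity, we obtain operators $\ell_a$ with smooth coefficients such that $\ell_av^b=\delta_{ab}$ near $\overline{D_1}$.

Finally, let $R$ be any differential operator with smooth coefficients that annihilates $v^1,\dots,v^d$ near $\overline{D_1}$. Apply it to the first identity in \eqref{local2}. The terms in which $\ell_a^xv$ is not differentiated add up to $\sum_a(\ell_a^xv)Rv^a=0$. All other terms are differential expressions in $Tv$, by the second identity. Hence $R$ factors through $T$ locally, and a partition of unity gives $R=R'T$ near $\overline{D_1}$. The choices $Rv=v-\sum_a(\ell_av)v^a$ and $Rv=\nabla(\ell_av)$ yield \eqref{struct}.
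\end{proof}

\subsection{The linearized problem in a thin shell}

\begin{corollary}\label{linear}
Assume A1 and A3. There is an integer $m_0$ with the following property. Let $1/2\le\tau_1<\tau_2\le1$, and let $g\in C^\infty(\R^n;\R^N)$ be supported in $S[\tau_1,\tau_2]$, with $\int g\cdot v=0$ for all $v\in\K$. Then $\mathcal L(z,\gamma)=g$ has a smooth solution supported in $S[\tau_1,\tau_2]$ such that
\[
\|(z,\gamma)\|_{C^m}\le C_m(\tau_2-\tau_1)^{-m-m_0-1}\|g\|_{C^{m+m_0}},\qquad m\ge0.
\]
Here $m_0$ and the sequence $(C_m)$ depend only on $D$, $\delta$ and $p$.
\end{corollary}

\begin{proof}
Lemma \ref{divergence} gives fields $X_a$, supported in the shell, with $\dv X_a=g\cdot v^a$. By \eqref{struct}, for every test function $v$,
\[
\int g\cdot v=\sum_a\int(\dv X_a)\,\ell_av+\int g\cdot QTv
=\int\Big(Q^tg-\sum_aB_a^tX_a\Big)\cdot Tv.
\]
So $(z,\gamma)=Q^tg-\sum_aB_a^tX_a$ is a solution. The estimate holds with $m_0$ equal to the largest order of the operators $Q$ and $B_a$.
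\end{proof}

\section{Proof of Theorem \ref{th-real}}\label{sec5}

\subsection{Approximate realization and exact correction}
The theorem results from the two propositions below.

\begin{proposition}\label{approx}
Assume A1 and A2, and let $p$ be a family of $N$ real harmonic functions on $\R^n$. For every $\eta>0$ there are $\kappa>0$ and a conductivity $\sigma_0$, equal to $1$ in $D_2$ and to $\sigma_*$ in $E$, for which the solution of \eqref{eq} satisfies
\[
\|\kappa^{-1}Du-Dp\|_{L^2(D_1)}<\eta.
\]
\end{proposition}

\begin{proposition}\label{exact}
Assume A1 and A3. There is $\eta_*>0$, depending only on $D$, $\delta$ and $p$, with the following property. Let $\sigma_0$ be a conductivity equal to $1$ in $D_1$, and let $u^0\in H^1(\Omega;\R^N)$ satisfy
\[
\dv(\sigma_0\nabla u_i^0)=0\quad\text{in }\Omega,\qquad\|Du^0-Dp\|_{L^2(D_1)}\le\eta_*.
\]
Then there is a smooth function $\gamma$, supported in $S[1/2,1]$ and with $|\gamma|\le1$, such that the solution $u$ for the conductivity $\sigma_0e^\gamma$ and the boundary values of $u^0$ satisfies $Du=Dp$ in $D_{1/2}$.
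\end{proposition}

It is essential that $\eta_*$ does not depend on $\sigma_0$, since our construction makes the contrast of $\sigma_0$ large when $\eta$ is small.

To obtain Theorem \ref{th-real}, apply Proposition \ref{approx} with $\eta=\eta_*$, and then Proposition \ref{exact} with $u^0=\kappa^{-1}u$. The conductivity $\sigma=\sigma_0e^\gamma$ equals $1$ in $D$ and $\sigma_*$ in $E\supset\Omega\setminus V$. By linearity, its solution with data $f$ has differential $\kappa Dp$ in $D$. It remains to prove the two propositions.

\subsection{Proof of the approximate realization}\label{sec-approx}
Let $w_i$ minimize $\int_E\sigma_*|\nabla w|^2$ among the functions of $H^1(E)$ equal to $f_i$ on $\partial\Omega$. It solves the conductivity equation in $E$, it is smooth up to $\Sigma_3$, and $\partial_\nu w_i=0$ there.

The traces of $1,w_1,\dots,w_N$ on $\Sigma_3$ are linearly independent. Indeed, a combination that vanishes on $\Sigma_3$ has zero Cauchy data, so it vanishes in the connected set $E$, and A2 applies. We denote by $C_E$ a constant such that
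\begin{equation}\label{traceE}
\|\phi\|^2_{L^2(\Sigma_3)}\le C_E\int_E\sigma_*|\nabla\phi|^2\qquad\text{if }\phi\in H^1(E),\ \phi|_{\partial\Omega}=0.
\end{equation}

Let $\pi$ be a non-zero finite positive measure on $\Sigma_2\times\Sigma_3$, and let $\langle w_i\rangle_\pi$ be the $\pi$-average of $(y,z)\mapsto w_i(z)$. We set
\[
\Err(\pi,w)=\max_i\ \sup_{\phi}\left|\int\phi(y)\big(w_i(z)-\langle w_i\rangle_\pi\big)\,d\pi(y,z)-\int_{\Sigma_2}\phi\,\partial_\nu p_i\right|,
\]
where $\phi$ runs over the unit ball of $C^1(\overline{D_2})$. This quantity compares the current sent into $D_2$ by a network of conductances $\pi$ with the current of $p_i$.

\begin{lemma}\label{design}
Let $w\in C(\Sigma_3;\R^N)$ be such that $1,w_1,\dots,w_N$ are linearly independent. Then $\Err(\pi_{\alpha,F},w)$ can be made arbitrarily small by a suitable choice of the layer.
\end{lemma}

\begin{proof}
Choose continuous functions $\psi_l$ on $\Sigma_3$ with $\int\psi_l=0$ and $\int\psi_lw_i=\delta_{il}$. For a large constant $b$, the measure
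\[
d\pi=\Big(b+\sum_{l=1}^N\partial_\nu p_l(y)\,\psi_l(z)\Big)\,dy\,dz
\]
is positive. Since $\int_{\Sigma_2}\partial_\nu p_l=0$, the number $\langle w_i\rangle_\pi$ is the usual mean of $w_i$ on $\Sigma_3$. Integrating first in $z$, we find $\Err(\pi,w)=0$. By Lemma \ref{dense}, $\pi$ is a weak limit of measures $\pi_{\alpha,F}$. The convergence of the integrals is uniform in $\phi$, by the Arzel\`a--Ascoli theorem.
\end{proof}

Fix a layer. For $0<\eps\le1$, define a smooth symmetric positive definite field $\A_\eps$ on $S[2,3]$ by the change of variables formula
\[
\int_{S[2,3]}\A_\eps\nabla\phi\cdot\nabla\phi\,dx
=\int_{\Sigma_2\times[0,1]}\Big(\eps\,\alpha(y)|\partial_t\widehat\phi\,|^2+\eps^2|\nabla_y\widehat\phi\,|^2\Big)\,dy\,dt,
\]
where $\widehat\phi=\phi\circ F$. Extend it to $\Omega$ as in Lemma \ref{scalar}, and let $u^\eps$ be the corresponding solution with data $f$.

\begin{lemma}\label{layer}
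We have
\begin{equation}\label{layer-est}
\|\eps^{-1}Du^\eps-Dp\|_{L^2(D_1)}\le C_0\Err(\pi_{\alpha,F},w)+C_1\eps^{1/2}.
\end{equation}
The constant $C_0$ depends only on $D$, $\delta$ and $N$. The constant $C_1$ depends in addition on the layer and on upper bounds for $C_E$ and $\|w\|_{C^1(\Sigma_3)}$.
\end{lemma}

\begin{proof}
We fix $i$ and write $u,w,p$ for $u_i^\eps,w_i,p_i$. Compare the energy of $u$ with that of the function equal to $w$ in $E$, to $t\,w(\Psi(y))$ at $F(y,t)$, and to $0$ in $D_2$. The latter energy is at most $\int_E\sigma_*|\nabla w|^2+C\eps$. Since $\int_E\sigma_*\nabla w\cdot\nabla(u-w)=0$, we obtain
\begin{equation}\label{energy}
\int_E\sigma_*|\nabla(u-w)|^2+\int_{D_2}|\nabla u|^2+\eps^2\int_{\Sigma_2\times[0,1]}|\nabla_y\widehat u|^2\le C\eps.
\end{equation}
If $c_\eps$ is the mean of $u$ in $D_2$, it follows that
\begin{equation}\label{traces}
\|u-w\|_{L^2(\Sigma_3)}+\|u-c_\eps\|_{L^2(\Sigma_2)}\le C\eps^{1/2}.
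\end{equation}

Let $\phi$ belong to the unit ball of $C^1(\overline{D_2})$. Extend it by $(1-t)\phi(y)$ at $F(y,t)$ and by $0$ in $E$. Using this extension as a test function and dividing by $\eps$, we get
\[
\frac1\eps\int_{D_2}\nabla u\cdot\nabla\phi
=\int_{\Sigma_2}\alpha\,\phi\,(u\circ\Psi-u)-\eps\int_{\Sigma_2\times[0,1]}(1-t)\nabla_y\widehat u\cdot\nabla_y\phi.
\]
By \eqref{energy} and \eqref{traces}, the right-hand side is
\[
\int_{\Sigma_2}\alpha\,\phi\,(w\circ\Psi-c_\eps)+O(\eps^{1/2}).
\]
The choice $\phi=1$ shows that $c_\eps=\langle w\rangle_{\pi_{\alpha,F}}+O(\eps^{1/2})$. The function $h=\eps^{-1}u-p$, which is harmonic in $D_2$, therefore satisfies
\begin{equation}\label{weak}
\Big|\int_{D_2}\nabla h\cdot\nabla\phi\Big|\le\Err(\pi_{\alpha,F},w)+C\eps^{1/2}.
\end{equation}

Now let $x\in D_1$, and let $\theta_x$ be the translate to $x$ of a fixed smooth radial function with integral $1$, supported in the ball of radius $\delta/2$. Let $\phi$ be the solution with zero mean of $\Delta\phi=\partial_j\theta_x$ in $D_2$, $\partial_\nu\phi=0$ on $\Sigma_2$. Its $C^1$ norm is bounded uniformly in $x$. By the mean value property,
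\[
\int_{D_2}\nabla h\cdot\nabla\phi=\int\theta_x\,\partial_jh=\partial_jh(x).
\]
Thus \eqref{weak} implies \eqref{layer-est}.
\end{proof}

By Lemmas \ref{design} and \ref{layer}, we can choose first the layer and then $\eps$ so that the left-hand side of \eqref{layer-est} is less than $\eta/2$. Put $\kappa=\eps$ and apply Lemma \ref{scalar} to $\A_\eps$. This proves Proposition \ref{approx}.

\subsection{Proof of the exact correction}
In this subsection, all constants depend only on $D$, $\delta$, $p$ and, where indicated, on $m$. Put $t_k=\frac12+2^{-k-1}$, so that $t_0=1$ and $t_k$ decreases to $1/2$. Let $S_k$ be the closed shell corresponding to the middle third of $[t_{k+1},t_k]$. These shells are disjoint.

We shall construct smooth functions $\gamma_k$, supported in $S_k$, with $|\gamma_k|\le1$. Suppose that $\gamma_0,\dots,\gamma_{k-1}$ have been found, and set
\[
\sigma_k=\sigma_0\exp(\gamma_0+\dots+\gamma_{k-1}).
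\]
Then $\sigma_k=1$ in $D_{t_k}$. Let $u^k$ be the solution for $\sigma_k$ with the boundary values of $u^0$, and put
\[
\eta_k=\|Du^k-Dp\|_{L^2(D_{t_k})}.
\]

\smallskip
\emph{Step 1: the linear correction.} In $D_{t_k}$ write $u^k=p+c+h$, where $c\in\R^N$ and $h$ has zero mean. The function $h$ is harmonic, and $\|h\|_{L^2(D_{t_k})}\le C\eta_k$. The distance from $S_k$ to $\Sigma_{t_k}$ is comparable to $2^{-k}$, so the interior estimates give
\begin{equation}\label{interior}
\|h\|_{C^m(S_k)}\le C_m2^{k(m+n/2)}\eta_k.
\end{equation}
Let $\chi$ be a smooth function equal to $0$ on the inner side of $S_k$ and to $1$ on its outer side, with $\|\chi\|_{C^m}\le C_m2^{km}$. The function
\[
g=\Delta(\chi h)=-\Delta\big((1-\chi)h\big)
\]
is supported in $S_k$. Since $(1-\chi)h$ has compact support in $D_{t_k}$, the components of $g$ are orthogonal to all harmonic functions on $\R^n$. In particular, $g$ is orthogonal to $\K$.

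Corollary \ref{linear} now provides $z$ and $\gamma_k$, supported in $S_k$, such that
\begin{equation}\label{lin-step}
\Delta z_i+\nabla\gamma_k\cdot\nabla p_i=-g_i,\qquad
\|(z,\gamma_k)\|_{C^m}\le\Lambda_m^{k+1}\eta_k,
\end{equation}
with constants $\Lambda_m$ independent of $k$. We assume for the moment that
\begin{equation}\label{small}
\Lambda_0^{k+1}\eta_k\le1,
\end{equation}
so that $|\gamma_k|\le1$.

\smallskip
\emph{Step 2: the new error is quadratic.} Define
\[
\widetilde u=p+c+\chi h+z\quad\text{in }D_{t_k},\qquad \widetilde u=u^k\quad\text{in }\Omega\setminus D_{t_k}.
\]
Outside a compact subset of $D_{t_k}$, we have $\widetilde u=u^k$ and $\sigma_{k+1}=\sigma_k$. In $D_{t_k}$ we have $\sigma_{k+1}=e^{\gamma_k}$, and $\Delta\widetilde u_i=-\nabla\gamma_k\cdot\nabla p_i$ by \eqref{lin-step}. Therefore, in all of $\Omega$,
\[
\dv(\sigma_{k+1}\nabla\widetilde u_i)=r_i,\qquad r_i=e^{\gamma_k}\,\nabla\gamma_k\cdot\nabla(\chi h_i+z_i).
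\]
The function $r=(r_i)$ is supported in $S_k$. By \eqref{interior}, \eqref{lin-step} and \eqref{small},
\[
\|r\|_{L^2}\le C^{k+1}\eta_k^2.
\]
Moreover $\int r_i=0$, because $r_i$ is the divergence of the compactly supported field $\sigma_{k+1}\nabla\widetilde u_i-\sigma_k\nabla u_i^k$.

The difference $\rho=u^{k+1}-\widetilde u$ belongs to $H^1_0(\Omega;\R^N)$, and $\sigma_{k+1}\ge e^{-1}$ in $D_1$. Using $\int r=0$ and the Poincar\'e--Wirtinger inequality in $D_1$, we find
\[
e^{-1}\|D\rho\|_{L^2(D_1)}^2\le\int_\Omega\sigma_{k+1}|D\rho|^2=\int_{D_1}r\cdot\rho\le C\|r\|_{L^2}\|D\rho\|_{L^2(D_1)}.
\]
This estimate uses no bound on $\sigma_0$ outside $D_1$. Since $\widetilde u=p+c$ in $D_{t_{k+1}}$, we conclude that
\begin{equation}\label{quadratic}
\eta_{k+1}\le\Lambda^{k+1}\eta_k^2,
\end{equation}
with a constant $\Lambda\ge\max(1,\Lambda_0)$ independent of $k$.

\smallskip
\emph{Step 3: convergence.} Take $\eta_*=\frac12\Lambda^{-2}$ and set $\vartheta_k=\Lambda^{k+2}\eta_k$, so that $\vartheta_0\le1/2$. If $\vartheta_k\le1$, then \eqref{small} holds, and \eqref{quadratic} gives $\vartheta_{k+1}\le\vartheta_k^2$. The construction can therefore be continued indefinitely, and
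\[
\eta_k\le\vartheta_k\le2^{-2^k}.
\]
By \eqref{lin-step}, the series $\gamma=\sum_k\gamma_k$ converges in $C^m$ for every $m$. Its sum is supported in $S[1/2,1]$, and $|\gamma|\le1$ because the shells $S_k$ are disjoint. Finally $\sigma_k\to\sigma_0e^\gamma$ uniformly, so $u^k\to u$ in $H^1(\Omega;\R^N)$. Hence
\[
\|Du-Dp\|_{L^2(D_{1/2})}\le\lim_{k\to\infty}\eta_k=0.
\]
Proposition \ref{exact} is proved, and with it Theorem \ref{th-real}. \qed

\section{Proof of Theorem \ref{th-main}, Corollary \ref{cor} and Theorem \ref{th-contrast}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th-main}]
If all the $f_i$ are constant, there is nothing to prove. Otherwise, extract from $f$ a maximal subfamily satisfying A2. Apply Theorem \ref{th-real} to this subfamily and to the family $p^*$ of the same length, which satisfies A3 by Lemma \ref{family}. The corresponding solutions have zero $x_n$-derivative in $D$. The remaining $u_i$ are linear combinations of these solutions and of the constant $1$.
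\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\sigma$ from Theorem \ref{th-main}. Since $\Omega$ is Lipschitz, $u$ is continuous on $\overline\Omega$, and it is the identity on $\partial\Omega$. By degree theory, $u(\Omega)\supset\Omega$. By Sard's theorem, $\det Du$ cannot vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-contrast}]
The idea is that, after rescaling, one and the same layer serves for all data. Let $D$ be the unit ball and $\delta=1$, so that $\Sigma_3$ is the sphere of radius $4$. Take $N=n$ and $p=p^*$, and let $\eta_*$ be given by Proposition \ref{exact}. The functions
\[
w_i^\infty(x)=x_i\Big(1+\frac{4^n}{(n-1)|x|^n}\Big)
\]
are harmonic for $|x|>4$ and have zero normal derivative on $\Sigma_3$. Their traces on $\Sigma_3$, together with $1$, are linearly independent. By Lemma \ref{design}, we can fix a layer such that
\begin{equation}\label{fixed}
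C_0\Err(\pi_{\alpha,F},w^\infty)<\eta_*/4.
\end{equation}
All these choices depend only on $n$.

Let $h$ be the harmonic extension of $f$. If $\det Dh$ vanishes identically in $V$, we take $\sigma=1$. Otherwise, after a translation, we may assume that $0\in V$ and that $Dh(0)$ is invertible. Composing $f$ with an invertible affine map does not change $Z(\sigma,f)$ for any $\sigma$, so we may also assume that $h(x)=x+O(|x|^2)$. For small $r>0$, put
\[
\Omega_r=r^{-1}\Omega,\qquad h^r(x)=r^{-1}h(rx).
\]
Then $\overline{D_4}\subset r^{-1}V$, and $h^r(x)\to x$ in $C^1(\overline{D_4})$ as $r\to0$. We work in $\Omega_r$, with $\sigma_*=1$ and the boundary values of $h^r$. Let $w^r$ be the family associated with these data in Section \ref{sec-approx}. Extension by zero and integration along rays show that \eqref{traceE} holds with a constant depending only on $n$, because $n\ge3$.

We claim that $w^r\to w^\infty$ in $C^1(\Sigma_3)$. Let $\mathcal H$ be the completion, for the norm $\|\nabla\phi\|_{L^2}$, of the smooth functions on $\{|x|\ge4\}$ with bounded support. Let $\mathcal H_r$ be the closed subspace of functions vanishing outside $\Omega_r$. The function $w_i^r-h_i^r$ is the Riesz representative in $\mathcal H_r$ of $\phi\mapsto\int_{\Sigma_3}\phi\,\partial_\nu h_i^r$. Likewise, $w_i^\infty-x_i$ represents $\phi\mapsto\int_{\Sigma_3}\phi\,\partial_\nu x_i$ in $\mathcal H$. As $r\to0$, the first functional tends to the second in norm, and the orthogonal projection onto $\mathcal H_r$ tends strongly to the identity. Hence $w^r\to w^\infty$ in $H^1(D_4\setminus\overline{D_3})$. The difference is harmonic there and has zero normal derivative on $\Sigma_3$, so the claim follows from elliptic regularity.

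For $r$ small enough, \eqref{fixed} therefore holds with $w^r$ in place of $w^\infty$, and the constant $C_1$ of Lemma \ref{layer} can be taken to depend only on $n$. Fix $\eps\in(0,1]$, depending only on $n$, such that $C_1\eps^{1/2}<\eta_*/4$. The field $\A_\eps$ on $S[2,3]$ then depends only on $n$. Lemmas \ref{layer} and \ref{scalar} give a conductivity $\sigma_0$, equal to $1$ outside $S[2,3]$ and with $|\log\sigma_0|\le C(n)$, whose solution satisfies
\[
\|\eps^{-1}Du-Dp^*\|_{L^2(D_1)}<\eta_*.
\]
By Proposition \ref{exact}, there is $\gamma$, supported in $S[1/2,1]$ and with $|\gamma|\le1$, such that $Du=\eps Dp^*$ in $D$ for the conductivity $\sigma_0e^\gamma$. In particular, the Jacobian vanishes in $D$. Scaling back to $\Omega$ proves the theorem with $K=e^{C(n)+1}$.
\end{proof}

\end{document}
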